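\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\title[The Livn\'e--Yui threefolds]{A simple proof of the modularity of the
Livn\'e--Yui threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be one of the nine elliptic modular K3 surfaces attached to
torsion-free congruence groups of index $24$, and let $E$ be an elliptic
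curve. Livn\'e and Yui proved that the transcendental part of
$H^3(Y\times E)$ is automorphic, and that in four cases the Kummer quotient
of $Y\times E$ is a non-rigid Calabi--Yau threefold attaining the
Arakelov--Yau bound. We give a simpler proof of both results. The Galois
representation of $Y$ is determined by one congruence modulo $p$ and by the
fact that Frobenius preserves a binary quadratic form. This replaces
Deligne's congruence relation, Livn\'e's theorem on orthogonal motives, and
the computation of N\'eron--Severi discriminants.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to\BP^1$ be a non-isotrivial semi-stable family of K3 surfaces,
singular over a finite set $S$, with non-trivial monodromy at every point of
$S$. The Kodaira--Spencer maps between its Hodge bundles compose to the
\emph{iterated Kodaira--Spencer map}
\[
\theta^{1,1}\theta^{2,0}:\ f_*\omega_{X/\BP^1}\longrightarrow
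R^2f_*\cO_X\otimes\Omega^1_{\BP^1}(\log S)^{\otimes2}.
\]
When this map is zero, the Arakelov--Yau inequality of Jost and Zuo
\cite{JZ} improves to
\begin{equation}\label{AY}
\deg f_*\omega_{X/\BP^1}\le\tfrac12\deg\Omega^1_{\BP^1}(\log S).
\end{equation}
Sun, Tan and Zuo studied the case of equality.

\begin{Theorem}[{\cite[Corollary 0.4]{STZ}}]
If $X$ is a Calabi--Yau threefold, $\theta^{1,1}\theta^{2,0}=0$, and $f$ has
exactly six singular fibers, then $X$ is non-rigid and $\BP^1\setminus S$ is
the quotient of the upper half plane $\fH$ by a subgroup of index $24$ of the
modular group.
\end{Theorem}

They also indicated an example, belonging to $\Gamma(4)$. Livn\'e and Yui
\cite{LY} considered all nine torsion-free genus zero congruence groups of
index $24$, with their elliptic modular surfaces $Y$. For each of them they
showed that $T\otimes H^1(E)$ is automorphic, where $T\subset H^2(Y)$ is the
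transcendental part. For four of them they showed that the Kummer quotient
of $Y\times E$ gives equality in \eqref{AY}. These are Theorems 6 and 7 of
\cite{LY}, and we reprove them under the same numbers.

The main difficulty is to identify the Galois representation $T$. In
\cite{LY} one computes the discriminant of $\NS(Y)$ in each case and applies
Livn\'e's theorem \cite{L} to get complex multiplication. One then uses the
integral models of \cite{KM} and Deligne's congruence relation \cite{D} to
recognize the cusp form. For $\Gamma_1(7)$, Hulek and Verrill \cite{HV} also
describe a route through computer point counts and the
Faltings--Serre--Livn\'e method.

Our argument uses none of these steps, and it treats the nine surfaces
together. Let $b_p$ be the trace of Frobenius on $T$, and let $B(p)$ be the
$p$th coefficient of the weight $3$ cusp form, which is a theta series.
Euler's criterion and a residue give $b_p\equiv B(p)\pmod p$. Frobenius acts
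on the plane $T$ as $p$ times an isometry. If $p\nmid b_p$, this leaves only
a root of unity undetermined in its eigenvalues, and the same congruence
shows that the root of unity is $1$. On the geometric side, a coordinate
chart and a period linear in $\tau$ replace the computation of the monodromy
on $H^2$ and of the Kodaira--Spencer class.

Several ingredients have a history. The congruence is of the type found by
Atkin and Swinnerton-Dyer \cite{ASD}. Stienstra and Beukers \cite{SB}
obtained such congruences for several elliptic K3 surfaces from formal Brauer
groups, and related their zeta functions to CM forms of weight $3$; theirs is
the earlier work closest to our method. The idea of exploiting the
orthogonality of $T$ is Livn\'e's \cite{L}. Sch\"utt \cite{Sc} determines
Frobenius eigenvalues of such surfaces from the Artin--Tate formula, starting
from \cite{L}. The threefolds are instances of the Borcea--Voisin
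construction \cite{Bo,V}. The passage from $T$ to $T\otimes H^1(E)$, through
the modularity of $E$ and quadratic base change, is kept from \cite{LY}, as
is the final degree count.

Section 2 describes the surfaces and determines $T$. Section 3 proves the two
main theorems. The congruence is proved in Section 4.

\section{The modular K3 surfaces}

By Sebbar \cite{Se}, $PSL(2,\Z)$ has nine conjugacy classes of torsion-free
genus zero congruence subgroups of index $24$. Table 1 lists them with the
names and numbers used in \cite{LY}. In each case we work with the lift
\[
\Gamma=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\Z):\
w\mid b,\ \ M\mid wc,\ \ d\text{ as in Table 1}\right\}.
\]
The cusp $\infty$ has width $w$, and we put $q=e^{2\pi i\tau/w}$.
\[
\begin{array}{|c|c|c|c|l|c|}\hline
\#&\text{Group}&M&w&\text{Condition on }d&\text{Cusp widths}\\ \hline
1&\Gamma(4)&16&4&d\equiv1\ (4)&4,4,4,4,4,4\\
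2&\Gamma_0(3)\cap\Gamma(2)&12&2&d\equiv1\ (3)&6,6,6,2,2,2\\
3&\Gamma_1(7)&7&1&d\equiv1\ (7)&7,7,7,1,1,1\\
4&\Gamma_1(8)&8&1&d\equiv1\ (8)&8,8,4,2,1,1\\
5&\Gamma_0(8)\cap\Gamma(2)&16&2&d\equiv1\ (4)&8,8,2,2,2,2\\
6&\Gamma_1(8;4,1,2)&8&2&d\equiv1+c\ (8)&8,4,4,4,2,2\\
7&\Gamma_0(12)&12&1&d\equiv1\ (3)&12,4,3,3,1,1\\
8&\Gamma_0(16)&16&1&d\equiv1\ (4)&16,4,1,1,1,1\\
9&\Gamma_1(16;16,2,2)&8&1&d\equiv1+c/2\ (8)&16,2,2,2,1,1\\ \hline
\end{array}
\]
\centerline{Table 1: The nine groups.}
\medskip

Let $K=\Q(\sqrt{-M})$, with quadratic character $\epsilon$. Put $\fm=(1)$ for
$M=7,8$ and $\fm=(2)$ for $M=12,16$. The four fields have class number one,
and an ideal prime to $\fm$ has exactly two generators $\pm\alpha$ congruent
to $1$ modulo $\fm$. So $\chi((\alpha))=\alpha^2$ defines a Hecke character
of conductor $\fm$. By Hecke's theorem \cite[Theorem 4.8.2]{Mi},
\[
g_M(\tau)=\sum_{(\fa,\fm)=1}\chi(\fa)e^{2\pi iN(\fa)\tau}
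=\sum_{n\ge1}B(n)e^{2\pi in\tau}
\]
is a newform of weight $3$, character $\epsilon$ and level
$|\operatorname{disc}K|\,N(\fm)=M$. Its coefficients are integers. If an odd
prime $p$ splits in $K$, then
\begin{equation}\label{Bp}
p=\varpi\bar\varpi,\qquad \chi((\varpi))=\varpi^2,\qquad
B(p)=\varpi^2+\bar\varpi^2
\end{equation}
for a suitable $\varpi\in\cO_K$. In particular $p\nmid B(p)$.

\begin{Proposition}\label{form}
Put $g(\tau)=-g_M(\tau/w+1/2)$ in cases \#6 and \#9, and
$g(\tau)=g_M(\tau/w)$ otherwise. Then $g$ spans $S_3(\Gamma)$. It has a
simple zero at each cusp and no zero in $\fH$. It lies in $q+q^2\Z[[q]]$, and
for odd $p$ its coefficient of $q^p$ is $B(p)$.
\end{Proposition}

\begin{proof}
In $\Gamma$ both $ad-1$ and $(a-1)(d-1)$ are divisible by $M$, so every trace
is $2$ modulo $M$. Hence $\Gamma$ has no elliptic element and no element of
trace $-2$, and all cusps are regular.

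The substitution $\tau\mapsto\tau/w$ turns an element of $\Gamma$ into
$\left(\begin{smallmatrix}a&b/w\\C&d\end{smallmatrix}\right)\in\Gamma_0(M)$,
where $C=wc$. Outside cases \#6 and \#9 we have $\epsilon(d)=1$. In those two
cases the further translation by $1/2$ gives
\[
\begin{pmatrix}a+C/2&b/w+(d-a)/2-C/4\\ C&d-C/2\end{pmatrix}\in\Gamma_1(8).
\]
Thus $g\in S_3(\Gamma)$. A non-zero form of weight $3$ for $\Gamma$ has
$3\cdot24/12=6$ zeros, so a cusp form has one at each cusp and no others. The
ratio of two such forms is therefore constant. The expansion is clear.
\end{proof}

Conjugating Fourier coefficients by an automorphism of $\C$ conjugates the
group of a modular function of level $N$ by some
$\operatorname{diag}(1,e)\in GL(2,\Z/N)$ \cite[\S6.2]{Shi}. Our groups
contain $\Gamma(2M)$ and are stable under these conjugations. So the unique
Hauptmodul $q^{-1}+O(q)$ of $\Gamma$ has rational coefficients. Let
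$t\in q+q^2\Q[[q]]$ be its reciprocal. Define a meromorphic form $\phi$ of
weight $1$ and modular functions $P$, $R$ by
\begin{equation}\label{phi}
g\,\frac{dq}{q}=\phi\,dt,\qquad
P=\frac{E_4}{12\,\phi^4},\qquad R=-\frac{E_6}{216\,\phi^6},
\end{equation}
where $E_4$ and $E_6$ are the Eisenstein series with constant term $1$.

\begin{Proposition}\label{equation}
$P$ and $R$ are polynomials in $t$ over $\Q$, of degrees at most $8$ and
$12$. The elliptic modular surface $Y$ of $\Gamma$ \cite{Sh} is the minimal
resolution of the Weierstrass fibration over $\BP^1$
\begin{equation}\label{W}
W:\qquad y^2=F(x,t)=4x^3-P(t)x-R(t),
\end{equation}
whose coordinates near $t=\infty$ are $x/t^4$, $y/t^6$, $1/t$. It is a K3
surface of Picard number $20$. Its singular fibers lie over the cusps, with
type $I_n$ over a cusp of width $n$.
\end{Proposition}

\begin{proof}
By Proposition \ref{form}, $g\,dq/q$ has neither zeros nor poles on the
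compactified modular curve. Hence the divisor of $\phi$ is twice the point
$t=\infty$. This shows that $P$ and $R$ are polynomials of the stated
degrees. They are defined over $\Q$ because their $q$-expansions are.

The $\Gamma$-invariant functions $x=\wp(z,\tau)/(2\pi i\phi)^2$ and
$y=\wp'(z,\tau)/(2\pi i\phi)^3$ identify the smooth fibers of $W$ with the
curves $\C/(\Z+\tau\Z)$. The discriminant $P^3-27R^2=\Delta/\phi^{12}$,
regarded as a binary form of degree $24$, vanishes only at the cusps. At a
cusp of width $n$ it vanishes to order $n$, and $P$ does not vanish. So the
equation is minimal, the singular fibers are as stated, and $Y$ is a K3
surface with $2$-form $\omega=dt\wedge dx/y$. The zero section and the
components of the fibers span a lattice of rank $2+\sum(n-1)=20$.
\end{proof}

Consequently $T=\NS(Y)^\perp\subset H^2(Y,\Q)$ is a positive definite plane,
and $T\otimes\C$ is spanned by $\omega$ and $\bar\omega$. A model of $Y$ over
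$\Q$ makes $T_\ell=T\otimes\Q_\ell$ a representation of $G_\Q$, and the cup
product shows that $G_\Q$ acts on $T_\ell(1)$ by isometries. We use geometric
Frobenius elements. The only arithmetic information that we need about $Y$ is
the following congruence, which is proved in Section 4.

\begin{Lemma}\label{count}
For the model \eqref{W} and all large primes $p$,
\[
\#Y(\F_p)\equiv1+B(p)\pmod p.
\]
\end{Lemma}

We use the same letter for an algebraic Hecke character and for the
$\ell$-adic character that class field theory attaches to it. A superscript
$c$ denotes conjugation by the non-trivial automorphism of $K$.

\begin{Proposition}\label{T}
For every model of $Y$ over $\Q$ we have
\[
T_\ell\otimes\overline\Q_\ell\simeq\Ind_{G_K}^{G_\Q}\chi_Y,
\]
where $\chi_Y$ is a Hecke character and $\chi_Y/\chi$ has finite order. The
determinant of $\Frob_p$ is $\epsilon(p)p^2$ at unramified primes $p\ne\ell$.
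For the model \eqref{W} we have $\chi_Y=\chi$.
\end{Proposition}

\begin{proof}
Start with the model \eqref{W}. Let $p$ be a large prime which splits in $K$,
and let $b_p$ be the trace of $\Frob_p$ on $T_\ell$, for $\ell\neq p$. The
Lefschetz trace formula reads
\[
\#Y(\F_p)=1+p^2+pn_p+b_p,
\]
where $n_p$ is the trace of Frobenius on the lattice $\NS(Y_{\overline\Q})$.
So $b_p$ is an integer independent of $\ell$. By Lemma \ref{count} and
\eqref{Bp},
\begin{equation}\label{cong}
b_p\equiv\varpi^2+\bar\varpi^2\not\equiv0\pmod p.
\end{equation}

\emph{The eigenvalues lie in $K$.} Up to a scalar, the quadratic form on $T$
is $x^2+Dy^2$ with $D>0$ rational. An isometry of a plane with determinant
$-1$ has trace $0$. Hence the isometry $\Frob_p/p$ is a rotation
\[
\begin{pmatrix}r&-Ds\\ s&r\end{pmatrix},\qquad r,s\in\Q_\ell,\quad
r^2+Ds^2=1.
\]
Thus $\Frob_p$ has characteristic polynomial $Z^2-b_pZ+p^2$, and
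$(4p^2-b_p^2)/D=(2ps)^2$. This rational number is non-zero by \eqref{cong}.
It is a square in $\Q_\ell$ for all $\ell\ne p$, so it is a square in $\Q$.
The eigenvalues $\beta,\bar\beta$ of $\Frob_p$ therefore generate
$\Q(\sqrt{-D})$. By \eqref{cong} the characteristic polynomial has two
distinct roots in $\F_p$, so $p$ splits in $\Q(\sqrt{-D})$. As this holds for
all large $p$ split in $K$, we get $\Q(\sqrt{-D})=K$.

\emph{The eigenvalues are $\varpi^2$ and $\bar\varpi^2$.} We have
$\beta\in\cO_K$, $\beta\bar\beta=p^2$ and $p\nmid\beta+\bar\beta$. After
exchanging $\beta$ and $\bar\beta$ if necessary, unique factorization gives
$\beta=\zeta\varpi^2$ with $\zeta$ a root of unity. Modulo $\bar\varpi$, the
congruence \eqref{cong} becomes $\zeta\varpi^2\equiv\varpi^2$. So
$\bar\varpi$ divides $\zeta-1$. Since $N(\zeta-1)\le4<p$, we get $\zeta=1$.

\emph{Induction.} The primes of degree one have density one in $K$. By
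Chebotarev's theorem, the constituents of $T_\ell\otimes\overline\Q_\ell$ on
$G_K$ are therefore $\chi$ and $\chi^c$. These characters differ on every
open subgroup, because $\varpi/\bar\varpi$ is not a root of unity.

Now take any model. It becomes isomorphic to \eqref{W} over a Galois number
field $L\supset K$; for \eqref{W} itself take $L=K$. Then $G_L$ stabilizes a
line and acts on it by $\chi$ or by $\chi^c$. An element of $G_\Q$ outside
$G_K$ moves this line to one on which $G_L$ acts by the other character. So
there are exactly two $G_L$-stable lines. They are preserved by $G_K$ and
exchanged by the other elements of $G_\Q$. The representation is thus induced
from a character $\chi_Y$ of $G_K$ which agrees with $\chi$ on $G_L$.
Finally, $G_L$ acts on the two lines in $T_\ell(1)\otimes\overline\Q_\ell$ by
characters of infinite order, so they are isotropic. An isometry has
determinant $1$ if it preserves them and $-1$ if it exchanges them.
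\end{proof}

Let $g_Y$ be the theta series of $\chi_Y$. It is a newform of weight $3$ and
character $\epsilon$, and $L(T,s)=L(g_Y,s)$. For the model \eqref{W} it is
$g_M$, the newform underlying the generator of $S_3(\Gamma)$.

\begin{Remark}
Over $\Q((q))$ the curve \eqref{W} becomes the Tate curve with parameter
$q^w$. So \eqref{W} is the moduli-theoretic model in which a point of order
$N$ is understood as an embedding of $\mu_N$. If one uses a rational point of
order $N$ instead, as in \cite[\S4]{LY}, then division by that point leads to
the $\mu_N$-model. An isogeny defined over $\Q$ does not change $T_\ell$.
Hence $g_Y=g_M$ for those models also, and for the $2$-isogenous families by
which cases \#5 and \#6 are presented in \cite{LY}.
\end{Remark}

\section{The non-rigid threefolds}

Let $Y$ be one of the nine surfaces and let $E$ be an elliptic curve. If $E$
is defined over $\Q$, then it is modular \cite{W,BCDT}: there is a newform
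$g_E$ of weight $2$ whose automorphic representation $\Pi_E$ corresponds to
$H^1(E)$, at every place \cite{C}. We also use quadratic base change
\cite{La}. It provides an automorphic representation $\Pi_{E,K}$ of
$GL(2,\A_K)$ whose local parameters are the restrictions of those of $\Pi_E$.
This representation is cuspidal unless $\Pi_E\simeq\Pi_E\otimes\epsilon$,
that is, unless $E$ has complex multiplication by $K$ \cite{R}.

\begin{Theorem}\label{modular}
{\rm(1)} We have $h^{0,3}(Y\times E)=h^{1,0}(Y\times E)=1$, the third Betti
number of $Y\times E$ is $44$, and $T\otimes H^1(E)$ is a submotive of
$H^3(Y\times E)$.

{\rm(2)} If $Y$ and $E$ are defined over $\Q$, then
\[
L(T\otimes H^1(E),s)=L(g_E\otimes g_Y,s)=L(\Pi,s)
\]
for an automorphic representation $\Pi$ of $GL(2,\A_K)$, which is cuspidal
unless $E$ has complex multiplication by $K$. Let $p$ be prime to the levels
of $g_E$ and $g_Y$, and let $A$ and $B$ be their $p$th coefficients. Then the
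Euler factor at $p$ is the reciprocal of
\begin{multline*}
1-ABp^{-s}+\bigl(B^2+\epsilon(p)pA^2-2\epsilon(p)p^2\bigr)p^{1-2s}\\
-\epsilon(p)ABp^{3-3s}+p^{6-4s}.
\end{multline*}
\end{Theorem}

\begin{proof}
Part (1) is the K\"unneth formula, together with the fact that $T$ is the
complement in $H^2(Y)$ of the span of the divisor classes. For (2),
Proposition \ref{T} and the projection formula give
\[
T\otimes H^1(E)\simeq\Ind_{G_K}^{G_\Q}\bigl(\chi_Y\otimes H^1(E)|_{G_K}\bigr),
\]
so we may take $\Pi=\Pi_{E,K}\otimes\chi_Y$. The eigenvalues of $\Frob_p$ are
the four products of a root of $Z^2-AZ+p$ with a root of
$Z^2-BZ+\epsilon(p)p^2$. Their elementary symmetric functions are
\[
AB,\qquad pB^2+\epsilon(p)p^2A^2-2\epsilon(p)p^3,\qquad
\epsilon(p)p^3AB,\qquad p^6. \qedhere
\]
\end{proof}

\begin{Remark}
The exception to cuspidality is not stated in \cite{LY}, but it is necessary.
If $H^1(E)$ is induced from a character $\psi$ of $K$, then the $L$-series is
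$L(\psi\chi_Y,s)L(\psi^c\chi_Y,s)$. Up to a shift of $s$ in one factor, this
is a product of the $L$-series of two newforms, of weights $4$ and $2$. On
the other hand, a cuspidal representation of $GL(2,\A_K)$ induces to a
representation of $GL(4,\A_\Q)$ which is cuspidal or of the form
$\sigma\boxplus(\sigma\otimes\epsilon)$ \cite[Chapter 3]{AC}. By the
uniqueness of isobaric decompositions \cite{JS}, neither has this $L$-series.
\end{Remark}

Let $\iota$ be the involution of $Y\times E$ which acts by $-1$ on the fibers
of $Y$ and on $E$. Let $X$ be the blow-up of $(Y\times E)/\iota$ along the
image of the fixed locus, let $f:X\to\BP^1$ be the induced map, and let $S$
be the set of cusps. Over $\BP^1\setminus S$ the fiber $X_t$ is the Kummer
surface of $Y_t\times E$.

\begin{Theorem}\label{CY}
In cases \#1, \#2, \#5 and \#6, the variety $X$ is a smooth non-rigid
Calabi--Yau threefold, and $H^3(X)$ contains $T\otimes H^1(E)$. The fibration
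$f$ is semi-stable and non-isotrivial. It has six singular fibers, each with
non-trivial monodromy, and its iterated Kodaira--Spencer map is zero.
Moreover
\[
\deg f_*\omega_{X/\BP^1}=2=\tfrac12\deg\Omega^1_{\BP^1}(\log S),
\]
so that equality holds in \eqref{AY}.
\end{Theorem}

\begin{proof}
In these cases every width $n$ is even. Label the components of an $I_n$
fiber cyclically by the integers modulo $n$, with $0$ meeting the zero
section, and label the nodes by the half-integers between them. The
involution acts on the labels by $j\mapsto-j$ (compare \cite[\S2]{HV}). As
$n$ is even, it fixes no node and exchanges no two adjacent components.

\emph{Local structure.} Let $dv$ be a non-zero holomorphic $1$-form on $E$.
Both $\omega$ and $dv$ change sign under $\iota$. Since no node is fixed,
$Y\to\BP^1$ is a submersion at the fixed points. So near a fixed point of
$Y\times E$ there are coordinates $(t,u,v)$, with $t$ now a local parameter
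on the base, in which $\iota(t,u,v)=(t,-u,-v)$. Above this neighborhood $X$
is covered by the chart $(t,u^2,v/u)$ and the chart obtained by exchanging
$u$ and $v$. In these charts $X$ and $f$ are smooth, and
\[
dt\wedge du\wedge dv=\tfrac12\,dt\wedge d(u^2)\wedge d(v/u).
\]
Away from the fixed locus, $Y\times E\to X$ is a local isomorphism over
$\BP^1$. It follows that $X$ is smooth, that $\omega\wedge dv$ descends to a
$3$-form without zeros, and that $f$ has reduced normal crossing fibers,
singular exactly over $S$. The two branches at a double point come from
adjacent components of a polygon, so they lie on different components of the
fiber of $f$. Thus $f$ is semi-stable.

\emph{Cohomology.} The threefold $X$ is also the quotient by $\iota$ of the
blow-up of $Y\times E$ along its fixed curves. Hence $H^k(X)$ contains
$H^k(Y\times E)^\iota$ and has the same part of type $(k,0)$. The holomorphic
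$1$-forms and $2$-forms on $Y\times E$ are the multiples of $dv$ and of
$\omega$, which are not invariant. So $h^{1,0}(X)=h^{2,0}(X)=0$, and $X$ is
Calabi--Yau. The involution is $-1$ on $T$ and on $H^1(E)$, so
$T\otimes H^1(E)\subset H^3(X)$. This subspace contains the class
$\omega\wedge d\bar v$ of type $(2,1)$. Hence $X$ is not rigid.

\emph{Periods.} Pull the family back to $\fH$. On $\C/(\Z+\tau\Z)$ the class
of $dz$ is $e_1+\tau e_2$, where $e_1,e_2$ is the flat basis dual to the
cycles $1,\tau$. The Kummer construction embeds $H^2(Y_t\times E)$ flatly in
$H^2(X_t)$. So $H^{2,0}(X_t)$ is spanned by
\[
\Omega=[dz\wedge dv]=\xi_1+\tau\xi_2,\qquad \xi_j=e_j\wedge[dv],
\]
where $\xi_1$ and $\xi_2$ are flat and independent. The line $\C\Omega$ varies
with $\tau$, so $f$ is not isotrivial. The monodromy at a cusp acts on the
span of $\xi_1,\xi_2$ as it does on $H^1(Y_t)$, hence non-trivially. The map
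$\theta^{1,1}\theta^{2,0}$ sends $\Omega$ to the $(0,2)$-component of
$\nabla_{\partial/\partial\tau}^2\Omega$, and this second derivative is zero.
So the map vanishes outside $S$. Its target is a line bundle, since $f$ is
semi-stable, and therefore it vanishes everywhere.

\emph{Degrees.} As $\omega_X$ is trivial and the fibers are connected, we have
$f_*\omega_{X/\BP^1}=\omega_{\BP^1}^{-1}$, of degree $2$. On the other side,
$\deg\Omega^1_{\BP^1}(\log S)=-2+6=4$.
\end{proof}

\section{The point count}

It remains to prove Lemma \ref{count}. We shall see that both
$\#Y(\F_p)-1$ and $B(p)$ reduce to the middle coefficient of the Hasse
invariant of \eqref{W}. We need one standard fact \cite[\S12.4]{KM}: the Tate
curve, with its canonical differential, has Hasse invariant $1$. Explicitly,
for $p\ge5$ the coefficient of $x^{p-1}$ in
\begin{equation}\label{Tate}
\Bigl(4x^3-\frac{E_4}{12}\,x+\frac{E_6}{216}\Bigr)^{(p-1)/2}
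\end{equation}
is $1$ in $\F_p[[q]]$. This says that the Cartier operator fixes the
logarithmic differential of the multiplicative group.

\begin{proof}[Proof of Lemma \ref{count}]
We first check that the series in \eqref{phi} can be reduced modulo $p$. The
function $1/j$ lies in $q^w(1+q\Z[[q]])$. It is also a rational function of
$t$ over $\Q$, with leading term $t^w$. Take the $w$th root of both
expansions. For a suitable integer $N$ it lies in $q+q^2\Z[1/N][[q]]$ and in
$t+t^2\Z[1/N][[t]]$. Hence $\Z[1/N][[q]]=\Z[1/N][[t]]$, and $\phi$ is an
element of this ring with constant term $1$.

Take $p\nmid 6N$ so large that $P$ and $R$ are $p$-integral, $Y$ has good
reduction, and the exceptional fibers of $Y\to W$ reduce to chains of smooth
rational curves. From now on we work modulo $p$. Let
\[
H(t)=\sum_kH_kt^k
\]
be the coefficient of $x^{p-1}$ in $F(x,t)^{(p-1)/2}$. It is a homogeneous
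polynomial of weight $p-1$ in $P$ and $R$, when these have weights $4$ and
$6$. Therefore $\deg H\le2p-2$, and the corresponding coefficient for the
fiber at $t=\infty$ is $H_{2p-2}$. By \eqref{phi} and \eqref{Tate}, the same
homogeneity gives
\begin{equation}\label{Hasse}
H(t)=\phi^{1-p}.
\end{equation}

\emph{The number of points.} A chain of smooth rational curves defined over
$\F_p$ has $1$ point modulo $p$, whether Frobenius preserves its components
or reverses them. So $\#Y(\F_p)\equiv\#W(\F_p)$. Recall that
$\sum_{x\in\F_p}x^k$ is $-1$ if $k$ is a positive multiple of $p-1$, and is
$0$ otherwise. By Euler's criterion, the number of points in the fiber of $W$
over $t\in\F_p$ is congruent to
\[
1+\sum_{x\in\F_p}F(x,t)^{(p-1)/2}=1-H(t).
\]
In the same way the fiber at infinity contributes $1-H_{2p-2}$. Adding up,
\[
\#Y(\F_p)\equiv(H_{p-1}+H_{2p-2})+(1-H_{2p-2})=1+H_{p-1}.
\]

\emph{The Fourier coefficient.} We compute a residue at the cusp, first in
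the parameter $q$ and then in the parameter $t$. By Proposition \ref{form},
\eqref{phi} and \eqref{Hasse},
\[
B(p)=\Res\ q^{-p}g\,\frac{dq}{q}
=\Res\ q^{-p}\phi\,dt
=\Res\ \Bigl(\frac{\phi}{q}\Bigr)^{p}H(t)\,dt.
\]
Now $\phi/q\in t^{-1}+\F_p[[t]]$, so $(\phi/q)^p\in t^{-p}+\F_p[[t]]$. The
last residue is therefore $H_{p-1}$, and $\#Y(\F_p)\equiv1+B(p)$.
\end{proof}

\end{document}
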